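\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\newcommand{\GSpc}{G\text{-}\Spc}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\unit}{\mathbf 1}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Minimal supports and Balmer spectra of group actions}
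\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bK$ be a monoidal triangulated category with an action of a group $G$. We give a short proof of the theorem of Huang and Vashaw on the space of $G$-prime ideals of $\bK$. One lemma identifies this space with the Balmer spectra of the crossed product and of the equivariantization, with no linearity hypothesis. When $\bK$ is left or right rigid with Noetherian spectrum, the description of the space and the classification of invariant ideals follow by choosing an object of minimal support outside a $G$-prime. An example shows that the assertion about closed sets needs a qualification when the spectrum is not sober.
\end{abstract}

\maketitle

\section{Introduction}

Balmer \cite{Balmer} showed that the radical thick ideals of a tensor-triangulated category are governed by a space of prime ideals. This spectrum was extended to noncommutative tensor products in \cite{BKS,NVY1}. Rowe \cite{Rowe} classified the semiprime ideals when the spectrum is Noetherian, and De Deyn and Miller \cite{DM} classified them in general by means of Stone duality.

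An action of a group $G$ on a monoidal triangulated category $\bK$ gives rise to three objects familiar from ring theory: the crossed product $\bK\rtimes G$, the equivariantization $\bK^G$, and the space $\GSpc\bK$ of $G$-prime ideals. Huang and Vashaw \cite[Theorem 1.1]{HV} answered the following questions about them.
\begin{enumerate}
\item How are the spectra of $\bK\rtimes G$ and $\bK^G$ related to $\GSpc\bK$?
\item How is $\GSpc\bK$ obtained from $\Spc\bK$, and does it classify the $G$-invariant ideals?
\end{enumerate}
Their answer was used in \cite{Miller} to compute the completely prime spectrum of a crossed product. We reprove it in the form below. Here $c(\bP)$ denotes the largest $G$-invariant ideal contained in a prime $\bP$.

\begin{theorem}\label{main}
(See Propositions \ref{crossed}, \ref{equiv} and \ref{orbits}--\ref{topology}.)
Let a group $G$ act on a monoidal triangulated category $\bK$.
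\begin{enumerate}
\item There is a homeomorphism $\Spc(\bK\rtimes G)\cong\GSpc\bK$.
\item If $G$ is finite and $\bK^G$ is canonically triangulated, there is a homeomorphism $\Spc\bK^G\cong\GSpc\bK$.
\item Suppose that $\bK$ is left or right rigid and that $\Spc\bK$ is Noetherian. Then:
\begin{enumerate}
\item $c$ induces a bijection from the set of $G$-orbits in $\Spc\bK$ onto $\GSpc\bK$;
\item the $G$-invariant thick ideals of $\bK$ correspond bijectively to the specialization-closed subsets of $\GSpc\bK$;
\item the closed subsets of $\GSpc\bK$ are the intersections of orbits $c(W)$ of closed sets $W\subseteq\Spc\bK$, where $W$ runs over the finite unions of closures of points. If $\Spc\bK$ is sober, then $W$ runs over all closed sets.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof of (3) in \cite{HV} starts from Rowe's classification. It shows that no prime properly contains one of its translates, constructs one chain of closed sets for injectivity in (a) and another for surjectivity, and treats (b) by a further argument with choice functions. We replace these steps by one observation:
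\begin{quote}
\emph{If $A$ has minimal support among the objects outside an ideal $\bQ$, then $A\otimes\bP\subseteq\bQ$ for every prime $\bP$ in the support of $A$.}
\end{quote}
No classification theorem is used; the half-rigid case of Rowe's theorem comes out as (3b) for the trivial group. The observation is modeled on the classical fact that maximal annihilators are prime, and minimal closed sets are used in a related way in \cite[Theorem 5.2]{Balmer} and \cite[Proposition 5.7]{Rowe}. For (1) and (2) we keep the correspondences of \cite[Propositions 5.4 and 6.5]{HV}, but verify them together.

The statement differs from that of \cite{HV} in two places. First, (2) is assumed there to concern a $\Bbbk$-linear category with $|G|\neq0$ in $\Bbbk$. Such a condition helps to construct the triangulation on $\bK^G$ \cite{Elagin}, but it is not needed once the triangulation is given.

Second, (3c) is worded there in terms of \emph{all} closed sets $W$, and \cite[Proposition 7.3]{HV} asserts that $c(W)$ is always closed. We prove this when $\Spc\bK$ is sober, which covers stable categories of finite tensor categories and perfect derived categories (Remark \ref{sober}). We do not prove it in general, because it is false: Example \ref{counter} is a counterexample with $|G|=2$. Part (3c) is the corrected statement, under the original hypotheses. Numbered references to \cite{HV} and \cite{Rowe} are to the arXiv versions.

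\section{Preliminaries on ideals and group actions}

All categories are essentially small, and $\otimes$ is exact in each variable. Throughout, $G$ acts on $\bK$ by monoidal triangulated autoequivalences $T_g$, with coherent isomorphisms $\gamma_{g,h}\colon T_gT_h\to T_{gh}$ of such functors. In particular $T_e\cong\Id$. We use the following terminology, from \cite{NVY1,HV}.
\begin{enumerate}
\item An \emph{ideal} is a thick subcategory closed under tensoring on both sides with arbitrary objects. Angle brackets denote the ideal generated by a collection of objects. A \emph{$G$-ideal} is an ideal stable under every $T_g$.
\item A \emph{$G$-prime} is a proper $G$-ideal $\bQ$ such that $\bI\otimes\bJ\subseteq\bQ$ forces $\bI\subseteq\bQ$ or $\bJ\subseteq\bQ$, for $G$-ideals $\bI,\bJ$.
\item The $G$-primes form the space $\GSpc\bK$, whose closed sets are the intersections of the sets
\[
V^G(A)=\{\bQ\in\GSpc\bK : A\notin\bQ\},\qquad A\in\bK .
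\]
Thus a closed set containing $\bQ$ contains every $G$-prime $\bQ'\subseteq\bQ$.
\item For the trivial group these notions are the \emph{primes}, the \emph{Balmer spectrum} $\Spc\bK$, and the \emph{support} $V(A)$. The group $G$ acts on $\Spc\bK$ by $g.\bP=\{A: T_{g^{-1}}A\in\bP\}$.
\item A subset of a space is \emph{specialization-closed} if it is a union of closed sets. A space is \emph{sober} if each irreducible closed set is the closure of a unique point.
\item $\bK$ is \emph{half-rigid} if all objects have left duals or all have right duals. If $D$ is a dual of $A$ on either side, a triangle identity makes $A$ a retract, hence a direct summand, of $A\otimes D\otimes A$.
\end{enumerate}

We need two standard facts. The second is \cite[Proposition 4.1.1]{NVY2}; we include a proof.

\begin{lemma}\label{ann}
For ideals $\bJ$ and $\bQ$, the classes $\{A: A\otimes\bJ\subseteq\bQ\}$ and $\{A:\bJ\otimes A\subseteq\bQ\}$ are ideals, and they are $G$-ideals if $\bJ$ and $\bQ$ are. Consequently, for a $G$-prime $\bQ$ and a $G$-ideal $\bJ$,
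\begin{equation}\label{cancel}
A\notin\bQ\ \text{ and }\ A\otimes\bJ\subseteq\bQ\quad\Longrightarrow\quad\bJ\subseteq\bQ .
\end{equation}
In particular \eqref{cancel} holds for a prime $\bQ$ and any ideal $\bJ$.
\end{lemma}

\begin{proof}
The first class is thick because $\otimes$ is exact. It is an ideal because $B\otimes A\otimes C\otimes\bJ\subseteq B\otimes(A\otimes\bJ)$. Its invariance follows from $T_gA\otimes B\cong T_g(A\otimes T_{g^{-1}}B)$. The second class is symmetric. For \eqref{cancel}, apply the definition of a $G$-prime to the first class and $\bJ$.
\end{proof}

\begin{lemma}\label{sep}
If $\bK$ is half-rigid, $\bI$ is an ideal and $A\notin\bI$, then some prime contains $\bI$ and omits $A$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is an ideal $\bP\supseteq\bI$ maximal among those omitting $A$. Suppose that $\bJ\otimes\bJ'\subseteq\bP$ for ideals $\bJ,\bJ'\not\subseteq\bP$. The ideal $\bJ_1=\{B:B\otimes\bJ'\subseteq\bP\}$ contains $\bP$ and $\bJ$, so it contains $A$. The ideal $\{B:\bJ_1\otimes B\subseteq\bP\}$ contains $\bP$ and $\bJ'$, so it also contains $A$. Hence $(A\otimes D)\otimes A\in\bP$ for a dual $D$ of $A$. This gives $A\in\bP$, a contradiction.
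\end{proof}

\section{Ideals and primes in crossed products and equivariantizations}

Each of $\bK\rtimes G$ and $\bK^G$ is linked to $\bK$ by a pair of functors. We first isolate the properties of these functors that matter. Rigidity plays no role in this section.

\begin{lemma}\label{compare}
Let $\bL$ be a monoidal triangulated category, and let $F\colon\bL\to\bK$ and $H\colon\bK\to\bL$ be triangulated functors. Suppose that, for all $A,B\in\bK$, $X,Y\in\bL$ and $g\in G$:
\begin{enumerate}
\item[(a)] $FHA$ is a finite direct sum of objects $T_hA$, and has $A$ as a summand;
\item[(b)] $\langle HFX\rangle=\langle X\rangle$ and $HT_gA\in\langle HA\rangle$;
\item[(c)] $H(A\otimes B)$ is a summand of $HA\otimes HB$;
\item[(d)] $F(X\otimes Y)$ is a summand of a finite direct sum of objects $FX\otimes T_hFY$.
\end{enumerate}
Then $\bI\mapsto F^{-1}\bI$ and $\bJ\mapsto H^{-1}\bJ$ are inverse bijections between the $G$-ideals of $\bK$ and the ideals of $\bL$. They restrict to a homeomorphism $\GSpc\bK\cong\Spc\bL$.
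\end{lemma}

\begin{proof}
Preimages of thick subcategories are thick. By (d), $F^{-1}\bI$ is an ideal. By (c) and (b), $H^{-1}\bJ$ is a $G$-ideal. We have $H^{-1}F^{-1}\bI=\bI$ by (a), and $F^{-1}H^{-1}\bJ=\bJ$ by (b).

Both maps preserve inclusions. For $G$-ideals $\bI,\bI',\bQ$ we also have
\[
\bI\otimes\bI'\subseteq\bQ\iff F^{-1}\bI\otimes F^{-1}\bI'\subseteq F^{-1}\bQ .
\]
The forward implication follows from (d). Conversely, for $A\in\bI$ and $B\in\bI'$ the right side gives $HA\otimes HB\in F^{-1}\bQ$, so $A\otimes B\in H^{-1}F^{-1}\bQ=\bQ$ by (c). Hence $G$-primes correspond to primes. This correspondence matches $V(X)$ with $V^G(FX)$, and $V^G(A)$ with $V(HA)$, so it is a homeomorphism.
\end{proof}

As a triangulated category, the \emph{crossed product} $\bK\rtimes G$ is $\bigoplus_{g\in G}\bK$. Its objects are finite sums $\bigoplus_gA_g\boxtimes g$, with product
\[
(A\boxtimes g)\otimes(B\boxtimes h)=(A\otimes T_gB)\boxtimes gh .
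\]

\begin{proposition}\label{crossed}
There is a homeomorphism $\Spc(\bK\rtimes G)\cong\GSpc\bK$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{compare} with $HA=A\boxtimes e$ and $F(\bigoplus_gA_g\boxtimes g)=\bigoplus_gA_g$. Conditions (a) and (c) hold because $FH=\Id$ and $H$ is monoidal. Let $X=\bigoplus_gA_g\boxtimes g$. Then $F(X\otimes Y)\cong\bigoplus_gA_g\otimes T_gFY$, which gives (d). The objects $U_g=\unit\boxtimes g$ are invertible, and
\[
A\boxtimes g\cong HA\otimes U_g,\qquad HT_gA\cong U_g\otimes HA\otimes U_{g^{-1}} .
\]
So $X$ and $HFX$ both generate $\langle HA_g:g\in G\rangle$, and (b) holds.
\end{proof}

An object of the \emph{equivariantization} $\bK^G$ is an object $B\in\bK$ with isomorphisms $\phi_g\colon T_gB\to B$ such that
\begin{equation}\label{cocycle}
\phi_{hg}\circ\gamma_{h,g}=\phi_h\circ T_h\phi_g .
\end{equation}
Morphisms are those of $\bK$ that commute with the $\phi_g$. The forgetful functor $\For\colon\bK^G\to\bK$ is faithful and monoidal. We call $\bK^G$ \emph{canonically triangulated} if the triangles with distinguished image under $\For$ form a triangulation. For finite $G$, let $\Ind A$ be $\bigoplus_gT_gA$ with the equivariant structure given by the maps $\gamma_{h,g}\colon T_hT_gA\to T_{hg}A$.

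\begin{proposition}\label{equiv}
If $G$ is finite and $\bK^G$ is canonically triangulated, there is a homeomorphism $\Spc\bK^G\cong\GSpc\bK$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{compare} with $F=\For$ and $H=\Ind$. Both are triangulated, since $FH=\bigoplus_gT_g$ is. Conditions (a) and (d) are immediate. For $X=(B,\phi)$, the maps $\id_{T_gA}\otimes\phi_g$ and $\phi_g$ are the components of morphisms
\[
H(A\otimes FX)\xrightarrow{\ \cong\ }HA\otimes X,\qquad \varepsilon\colon HFX\longrightarrow X .
\]
In both cases, equivariance on the summand indexed by $g$ is the identity \eqref{cocycle}. Taking $X=HC$ in the isomorphism shows that $H(A\otimes C)$ is a summand of $HA\otimes HC$, which is (c). Taking $A=\unit$ shows that $HFX\in\langle X\rangle$.

Complete $\varepsilon$ to a distinguished triangle, with next morphism $\delta$. Since $\delta\varepsilon=0$ and the component $\phi_e$ of $F\varepsilon$ is invertible, $F\delta=0$. As $F$ is faithful, $\delta=0$. So $X$ is a summand of $HFX$, and $\langle HFX\rangle=\langle X\rangle$. Finally, $HT_gA$ is a summand of $HFHA\in\langle HA\rangle$. This proves (b).
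\end{proof}

The splitting of $\varepsilon$ is an instance of the well-known fact that epimorphisms in a triangulated category split; see \cite{Zimmermann} for its use with adjoint functors. It takes the place of averaging over $G$.

\section{Cores of primes and the space $\GSpc\bK$}

In this section $\bK$ is half-rigid and $\Spc\bK$ is Noetherian. The \emph{core} of a prime $\bP$ is
\[
c(\bP)=\bigcap_{g\in G}g.\bP .
\]
A $G$-ideal lies in $\bP$ exactly when it lies in $c(\bP)$, so $c(\bP)$ is a $G$-prime. The map $c$ is constant on orbits, and
\begin{equation}\label{translate}
A\notin c(\bP)\iff g.\bP\in V(A)\text{ for some }g\in G .
\end{equation}

For each $G$-prime $\bQ$, use Noetherianity to choose an object $A_\bQ\notin\bQ$ whose support $V(A_\bQ)$ is minimal among the supports of objects outside $\bQ$.

\begin{lemma}\label{key}
For every $\bP\in V(A_\bQ)$ we have $A_\bQ\otimes\bP\subseteq\bQ$.
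\end{lemma}

\begin{proof}
If $B\in\bP$, then $V(A_\bQ\otimes B)\subseteq V(A_\bQ)\setminus\{\bP\}$. By minimality, $A_\bQ\otimes B\in\bQ$.
\end{proof}

\begin{proposition}\label{orbits}
Every fiber of $c\colon\Spc\bK\to\GSpc\bK$ is a single $G$-orbit.
\end{proposition}

\begin{proof}
Let $\bQ$ be a $G$-prime and put $A=A_\bQ$. Lemma \ref{sep} gives a prime $\bP\supseteq\bQ$ in $V(A)$, and then $\bQ\subseteq c(\bP)$. By Lemma \ref{key}, $A\otimes c(\bP)\subseteq\bQ$. So $c(\bP)=\bQ$ by \eqref{cancel}.

Suppose also that $c(\bP')=\bQ$. By \eqref{translate}, after translating $\bP'$ we may assume $\bP'\in V(A)$. Lemma \ref{key} now gives
\[
A\otimes\bP'\subseteq\bQ\subseteq\bP\qquad\text{and}\qquad A\otimes\bP\subseteq\bQ\subseteq\bP' .
\]
Applying \eqref{cancel} to the primes $\bP$ and $\bP'$, we get $\bP'=\bP$.
\end{proof}

Since $c$ is surjective, \eqref{translate} says that
\begin{equation}\label{image}
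V^G(A)=c(V(A))\qquad\text{for all }A\in\bK .
\end{equation}

\begin{proposition}\label{classify}
The closure of a point $\bQ\in\GSpc\bK$ is $V^G(A_\bQ)$. The maps
\[
\Phi_G(\bI)=\bigcup_{A\in\bI}V^G(A)=\{\bQ:\bI\not\subseteq\bQ\},\qquad
\Theta(S)=\bigcap_{\bQ\notin S}\bQ
\]
are inverse bijections between $G$-ideals and specialization-closed subsets of $\GSpc\bK$.
\end{proposition}

\begin{proof}
The closed set $V^G(A_\bQ)$ contains $\bQ$. By \eqref{image}, each of its points is $c(\bP)$ for some $\bP\in V(A_\bQ)$. Lemma \ref{key} and \eqref{cancel} give $c(\bP)\subseteq\bQ$, so $c(\bP)$ lies in the closure of $\bQ$. This proves the first claim.

Let $\bI$ be a $G$-ideal and $A\notin\bI$. The core of the prime given by Lemma \ref{sep} contains $\bI$ and omits $A$. Hence $\Theta\Phi_G(\bI)=\bI$.

Let $S$ be specialization-closed. If $\bQ\notin S$, then $\Theta(S)\subseteq\bQ$. If $\bQ\in S$, then $V^G(A_\bQ)\subseteq S$ by the first claim, so $A_\bQ\in\Theta(S)\setminus\bQ$. Hence $\Phi_G\Theta(S)=S$.
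\end{proof}

By \eqref{image}, the orbits of supports generate the closed sets of $\GSpc\bK$. To finish the proof of Theorem \ref{main}, we describe the supports topologically.

\begin{proposition}\label{topology}
The supports $V(A)$ are exactly the finite unions $W$ of closures of points of $\Spc\bK$. Hence the closed subsets of $\GSpc\bK$ are the intersections of the sets $c(W)$. If $\Spc\bK$ is sober, every closed subset of $\Spc\bK$ is such a union.
\end{proposition}

\begin{proof}
Proposition \ref{classify} for the trivial group gives each prime $\bP$ an object $B_\bP$ with support $\overline{\{\bP\}}$. Finite direct sums of the $B_\bP$ realize all the sets $W$.

Conversely, let $A\in\bK$. No prime in $V(A)$ contains $\langle B_\bP:\bP\in V(A)\rangle$, so this ideal contains $A$ by Lemma \ref{sep}. Then $A\in\langle B_{\bP_1},\dots,B_{\bP_n}\rangle$ for finitely many $\bP_i\in V(A)$, and so $V(A)=\bigcup_i\overline{\{\bP_i\}}$.

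The second claim now follows from \eqref{image}. The third holds because a closed subset of a Noetherian space has finitely many irreducible components.
\end{proof}

\begin{remark}\label{sober}
The Noetherian space $\Spc\bK$ is sober if $\bK$ is symmetric, or if $\bK$ is generated as a thick subcategory by one object $E$. The latter holds for the stable category of a finite tensor category, with $E$ the sum of the simple objects. In the symmetric case put $E=\unit$. A prime containing $A\otimes E\otimes B$ then contains $A\otimes\bK\otimes B$, and hence $A$ or $B$ \cite[Theorem 3.2.2]{NVY1}. So $V(A)\cap V(B)=V(A\otimes E\otimes B)$. Every closed set is a finite intersection of supports, and is therefore a support. If it is irreducible, Proposition \ref{topology} makes it the closure of a point. That point is unique, since it is the largest prime in its closure.
\end{remark}

\section{A Noetherian spectrum that is not sober}

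This section is not needed for Theorem \ref{main}. It shows that the restriction on $W$ in (3c) cannot be removed. The construction is suggested by \cite[Example 7.7]{HV}, in which the orbits of two lines meet in infinitely many orbits of points.

\begin{example}\label{counter}
Let $\QQ_\infty$ be the one-point compactification of the discrete set $\QQ$, and put $Y=\QQ_\infty\times\QQ_\infty$. Let $R$ be the ring of locally constant functions from $Y$ to a field, so that $\Spec R=Y$. Let $\bL$ be the rigid category of perfect complexes over $R$. By Thomason's theorem \cite[Theorem 3.15]{Thomason}, taking supports identifies the ideals of $\bL$ with the unions of closed sets having quasicompact complement. Here these are the open subsets of $Y$. The supports of single objects are the clopen sets, and the support of a tensor product is the intersection of the supports.

The group $N=\{(s,t)\in\QQ^2:s-t\in\ZZ\}$ acts on $Y$ by translation. The involution $\sigma(s,t)=(t,s)$ normalizes $N$, so $N\rtimes\langle\sigma\rangle$ acts on $Y$, $R$ and $\bL$. The set $\Pi$ of $N$-orbits in $Y$ consists of
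\begin{gather*}
x_\lambda=\{(s,t)\in\QQ^2:s-t\in\lambda\}\quad(\lambda\in\QQ/\ZZ),\\
a=\QQ\times\{\infty\},\qquad b=\{\infty\}\times\QQ,\qquad z=\{(\infty,\infty)\}.
\end{gather*}
Order $\Pi$ by $x_\lambda<a<z$ and $x_\lambda<b<z$, and put $W=\{x_\lambda:\lambda\in\QQ/\ZZ\}$.

A neighborhood of a point of $a$ or $b$ meets every $x_\lambda$, and a neighborhood of $(\infty,\infty)$ meets every orbit. The sets $x_\lambda$, $\QQ\times\QQ_\infty$ and $\QQ_\infty\times\QQ$ are open. So the $N$-ideals of $\bL$ correspond to the down-sets of $\Pi$.

Each down-set $\{q:q\not\geq p\}$ gives an $N$-prime. There are no others: if the complement of a down-set $D$ has two minimal elements, the down-sets they generate intersect inside $D$. Thus $N\text{-}\Spc\bL=\Pi$, and $V^N(A)$ is the set of orbits meeting the support of $A$. A clopen subset of $Y$ is either a finite subset of $\QQ^2$ or meets one of $a,b,z$. Hence the sets $V^N(A)$ are
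\begin{equation}\label{list}
\text{the finite subsets of }W,\quad W\cup\{a\},\quad W\cup\{b\},\quad W\cup\{a,b\},\quad\Pi .
\end{equation}
The second and third of these come from $\{0\}\times\QQ_\infty$ and $\QQ_\infty\times\{0\}$.

Put $\bK=\bL\rtimes N$. It is rigid, since its objects are finite sums of products of dualizable objects $A\boxtimes e$ and invertible objects $\unit\boxtimes n$. By Proposition \ref{crossed} and the proof of Lemma \ref{compare}, $\Spc\bK=\Pi$, and its supports are the sets \eqref{list}. The only further closed set is
\[
W=(W\cup\{a\})\cap(W\cup\{b\}).
\]
So $\Spc\bK$ is Noetherian, while $W$ is irreducible and has no generic point.

Finally, let $G=\langle\sigma\rangle$ act on $\bK$ by conjugation with $\unit\boxtimes\sigma$ inside $\bL\rtimes(N\rtimes G)$. On $\Pi$, the involution exchanges $a$ with $b$ and $x_\lambda$ with $x_{-\lambda}$. By Proposition \ref{orbits}, the set $c(W)$ is infinite and does not contain the point $c(a)=c(b)$. If $V^G(X)=c(V(X))$ contains $c(W)$, then $V(X)$ is infinite, so it contains $a$ or $b$ by \eqref{list}. Thus $c(a)$ lies in the closure of $c(W)$. The orbit of the closed set $W$ is therefore not closed in $\GSpc\bK$.
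\end{example}

\begin{remark}
The example also contradicts \cite[Theorem 3.9 and Corollary 5.4]{Rowe}, which state that a Noetherian Balmer spectrum is spectral and that all its closed sets are supports. The proof of \cite[Proposition 3.8]{Rowe} treats the candidate generic point as a point of the spectrum before it has been shown to be prime. Rowe's classification \cite[Theorem 4.9]{Rowe} does not depend on this step. The statement that all closed sets are supports is also used in the proofs of \cite[Propositions 7.2 and 7.4]{HV}. Propositions \ref{orbits} and \ref{classify} show that those two results hold as stated.
\end{remark}

\end{document}
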